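\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\makeatletter
\renewcommand{\@seccntformat}[1]{\csname the#1\endcsname)\ }
\makeatother
\renewcommand{\contentsname}{Index}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\result}[2]{\medskip\noindent{\bf Result #1.} {\it #2}\medskip}

\begin{document}

\begin{center}
{\bf ON THE CAUSAL COUPLING OF MASSIVE FIELDS OF ANY SPIN\\
TO ARBITRARY BACKGROUNDS IN DIMENSION $2+1$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study a massive field of a single helicity $s\geq 3/2$ on external gravitational and electromagnetic fields in dimension $2+1$. A gauge invariant action is constructed for every integer and half-integer $s$. It propagates exactly one degree of freedom, and its signals stay within the light cone of the background metric. Its couplings are a finite set of auxiliary background tensors, which obey Chern--Simons--matter equations and place no local restriction on the metric or the electromagnetic field. We prove that these tensors exist near any point of any smooth background, and for any prescribed time on sufficiently weak, compactly supported perturbations of Minkowski space. In spaces of constant curvature the model is the usual self-dual theory. The auxiliary tensors also have a formal expansion in local curvature terms, to all orders and unique up to gauge. A resonance at twice the mass shows that, within this class of actions, they cannot be local functions of finite order.
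\end{abstract}

\tableofcontents

\section{Introduction}

A massive field of high spin is described by a tensor with more components than physical states, and constraints must remove the excess. These constraints are easily damaged by an external field. They may cease to hold, which changes the number of degrees of freedom. They may also survive but feed the external field into the highest derivatives, which moves the characteristic surfaces outside the light cone \cite{VZ}.

In dimension $2+1$ the irreducible massive field has one helicity and is called self-dual. Its free actions are known for spin 1 \cite{TPN}, for spin 2 \cite{AK}, and for all spins \cite{TV,BSZ,KZ}. The thesis of Gaitan \cite{G}, with the related article \cite{AG}, couples the spin 2 action to the Ricci tensor. It finds conditions under which the Lagrangian constraints survive, and it establishes causal propagation in de Sitter (dS) and anti-de Sitter (AdS) spaces.

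Several results go beyond constant curvature. For spin 2 in four dimensions, Buchbinder, Gitman, Krykhtin and Pershin obtained consistent equations on a general metric as an infinite series in the inverse mass \cite{BGKP}. Closed equations with five degrees of freedom on any metric follow by linearizing massive gravity \cite{BDS,MV}, but their characteristics generally differ from the light cone. Causal models exist in constant electromagnetic fields \cite{AN,PR}. For arbitrary spin there are constructions at low order in the external field \cite{Kl,BKT}, and involutive systems on restricted backgrounds \cite{KLS,Ra}. Chiral spinor fields in four dimensions can be coupled to general backgrounds \cite{Il,OS,De}, but they carry $2s+1$ states, so their reduction to $2+1$ dimensions does not isolate one helicity. A single helicity has been coupled to electromagnetic fields that satisfy a Bogomolny equation \cite{SS}. Massive higher-spin modes also occur around solutions of a recent extension of minimal massive gravity \cite{CDDS}. On the negative side, a BRST construction with additional background tensors of rank at most three was found to require constant curvature \cite{BKL}.

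This leaves the following question: {\it can one helicity of arbitrary spin propagate causally, with an action and the correct number of degrees of freedom, on a background that obeys no field equation?}

We show that it can, in the following sense. We introduce auxiliary background fields, which we call a {\it dressing}, and prove the statements below for every $s\geq3/2$.

\begin{enumerate}
\item In flat space, dS and AdS there is an explicit dressing for which our action describes the self-dual field of spin $s$ (Result 1).
\item For every dressing, the action has one degree of freedom and a well-posed causal Cauchy problem. This is exact in the external fields (Result 2).
\item Every smooth metric and electromagnetic field admits a dressing near each point. Weak localized backgrounds admit a retarded dressing for any prescribed time (Result 3).
\item The dressing has a formal expansion in local curvature terms to all orders (Result 4), but no local expression of finite order gives a dressing on all metrics (Result 5).
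\end{enumerate}

\noindent We know of no earlier action with the second and third properties for a single helicity $s\geq2$.

The construction rests on one observation. The free field of spin $s$ is a fluctuation of an ordinary Chern--Simons theory with scalar or spinor matter, around a vacuum in which Lorentz transformations are compensated by gauge transformations. The Chern--Simons--matter theory is consistent on every background, and its fluctuations inherit this property.

Several ingredients are borrowed. The tower of one-forms and its coefficients in constant curvature are, up to normalization and the treatment of the lowest spin, those of \cite{BSZ,KZ}. The spin 1 case of the observation is the Chern--Simons Higgs mechanism of \cite{DY}. Spin obtained from internal indices goes back to \cite{JR}. Linearizing a consistent nonlinear theory is the method of \cite{BDS}. Auxiliary fields are used in \cite{G} to remove restrictions in a different coupling problem.

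Section 2 presents the action, its constant curvature vacuum and its reduction to one tensor of spin $s$. Section 3 treats the Cauchy problem and the existence of dressings. Section 4 studies their expression in terms of the curvature. Algebraic identities and standard facts on hyperbolic systems are collected in the appendices.

\section{Gauge formulation of the self-dual theory of spin $s$}

We use orthonormal frames, signature $(-,+,+)$, $\varepsilon_{012}=1$, and real $2\times2$ matrices with $\gamma_a\gamma_b=\eta_{ab}-\varepsilon_{abc}\gamma^c$. For vectors of operators we write $A\cdot B=A^aB_a$ and $(A\times B)^a=\varepsilon^{abc}A_bB_c$. All fields are smooth, and a spin structure is fixed.

The representation of spin $n/2$ is the space $\cP_n$ of homogeneous polynomials of degree $n$ in a two-component column $y$. The same symbol denotes the corresponding bundle of charged fields. The derivative $\nabla$ contains the Levi-Civita connection and the electromagnetic potential. With $\epsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, the invariant operators
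\begin{equation}
L_a=\partial_y^T\epsilon\gamma_a\partial_y,\qquad J_a=y^T\gamma_a\partial_y,\qquad U_a=y^T\gamma_a\epsilon y
\end{equation}
change the degree by $-2$, $0$ and $2$. On $\cP_1$ we have $J_a=\gamma_a$. Each $\cP_n$ has an invariant Hermitian form $\langle\,,\rangle$ with $J^\dagger=-J$ and $U^\dagger=-L$ (Appendix A).

We fix $s\geq 3/2$ and a real $m\neq0$, and put
\begin{equation}
\ell=\lfloor s\rfloor,\qquad n_0=2s-2\ell,\qquad r=2s-2,\qquad d=\lfloor s^2\rfloor .
\end{equation}
Thus $n_0=0$ for bosons and $n_0=1$ for fermions. The space
\begin{equation}\label{V0}
V_0=\cP_{n_0}\oplus\cP_{n_0+2}\oplus\dots\oplus\cP_{r}
\end{equation}
has dimension $d$.

\subsection{The action and its gauge symmetry}

Let $V$ be a complex bundle of rank $d$ with a nondegenerate, possibly indefinite, Hermitian form. Let $D$ be a connection that preserves the form, and write $\cF=D\times D$ for its curvature. Let $\Theta:V\to\cP_{n_0}$ be a bundle map. These are the auxiliary background fields.

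The dynamical fields are a $V$-valued one-form $h_a$ and a section $\chi$ of $\cP_{n_0}$. For a string $I$ of vector indices we define, starting from $\Theta$ and $\chi$,
\begin{equation}\label{jets}
\Theta_{aI}=D_a\Theta_I,\qquad \chi_{aI}=\nabla_a\chi_I-\Theta_Ih_a .
\end{equation}
With a real constant $\mu$, the actions for bosons and fermions are
\begin{align}
S_B&=\int\! d^3x\sqrt{-g}\,\Big[\varepsilon^{abc}\langle h_a,D_bh_c\rangle-\langle\chi^a,\chi_a\rangle-\mu\langle\chi,\chi\rangle-2\operatorname{Re}\langle\chi,\Theta^ah_a\rangle\Big],\label{SB}\\
S_F&=\int\! d^3x\sqrt{-g}\,\Big[\varepsilon^{abc}\langle h_a,D_bh_c\rangle+\langle\chi,(\gamma^a\nabla_a-\mu)\chi\rangle-2\operatorname{Re}\langle\chi,\gamma^a\Theta h_a\rangle\Big].\label{SF}
\end{align}
Their field equations are $\cE^a=0$ and $\cE=0$, where
\begin{align}
\text{bosons:}\quad&\cE^a=(D\times h)^a+\Theta^\dagger\chi^a-\Theta^{a\dagger}\chi,&&\cE=\chi^a{}_a-\mu\chi,\label{EB}\\
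\text{fermions:}\quad&\cE^a=(D\times h)^a+\Theta^\dagger\gamma^a\chi,&&\cE=\gamma^a\chi_a-\mu\chi .\label{EF}
\end{align}

Consider the transformation, with $\xi$ a section of $V$,
\begin{equation}\label{gauge}
\delta h_a=D_a\xi,\qquad\delta\chi=\Theta\xi .
\end{equation}
By induction on \eqref{jets}, $\delta\chi_I=\Theta_I\xi$. Hence $\delta\cE^a=\cC^a\xi$ and $\delta\cE=\cC\xi$, with
\begin{align}
\text{bosons:}\quad&\cC^a=\cF^a+\Theta^\dagger\Theta^a-\Theta^{a\dagger}\Theta,&&\cC=\Theta^a{}_a-\mu\Theta,\label{CB}\\
\text{fermions:}\quad&\cC^a=\cF^a+\Theta^\dagger\gamma^a\Theta,&&\cC=\gamma^a\Theta_a-\mu\Theta .\label{CF}
\end{align}
The operator $(h,\chi)\mapsto(\cE^a,\cE)$ is formally self-adjoint. Therefore the action is invariant under \eqref{gauge} if and only if
\begin{equation}\label{dress}
\cC^a=0,\qquad \cC=0 .
\end{equation}
A solution $(D,\Theta)$ of \eqref{dress} is what we call a {\it dressing} of the background. For a dressing, the invariance gives the off-shell Noether identity
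\begin{equation}\label{noether}
D_a\cE^a=\Theta^\dagger\cE .
\end{equation}
For any $(D,\Theta)$, the Bianchi identity $D_a\cF^a=0$ gives
\begin{equation}\label{bianchi}
D_a\cC^a=\Theta^\dagger\cC-\cC^\dagger\Theta .
\end{equation}

Equations \eqref{dress} are those of a Chern--Simons connection coupled to one scalar or spinor multiplet. The fields $(h,\chi)$ are the new components that appear when $V$ is enlarged by one dimension. The metric and the electromagnetic field enter \eqref{dress} only as coefficients.

\subsection{Spaces of constant curvature}

Suppose that $R_{abcd}=\lambda(\eta_{ac}\eta_{bd}-\eta_{ad}\eta_{bc})$, with $\lambda>0$ in dS, and that the electromagnetic field vanishes. Then $\nabla\times\nabla=\frac\lambda2J$. We take $V=V_0$, let $\Theta$ be the projection $\Pi$ onto $\cP_{n_0}$, and set $D=\nabla+X$. On $\cP_n$,
\begin{equation}\label{X}
X_a=L_a+\beta_nJ_a+w_{n+2}U_a,
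\end{equation}
where
\begin{equation}\label{coef}
\beta_n=\frac{2sm}{n(n+2)},\qquad w_n=\frac{W_n}{n^2-1},\qquad W_n=\frac{(4s^2-n^2)(4m^2+\lambda n^2)}{16n^2}.
\end{equation}
The $J$ term is absent for $n=0$. Since $w_{2s}=0$, the operators $X_a$ preserve $V_0$. We assume
\begin{equation}\label{forb}
m^2+\lambda j^2\neq0\quad\text{for all positive } j=s-1,s-2,\dots
\end{equation}
We give $V_0$ the form $\nu_n\langle\,,\rangle$ on $\cP_n$, with $\nu_n=\nu_{n-2}/w_n$. This makes $X_a$ anti-Hermitian, and $\Theta^\dagger$ is $1/\nu_{n_0}$ times the inclusion.

By the products \eqref{table}, the curvature $\cF=\frac\lambda2J+X\times X$ on $\cP_n$ is
\begin{align}
\cF={}&\big[(n+2)\beta_n-(n-2)\beta_{n-2}\big]L+w_{n+2}\big[(n+4)\beta_{n+2}-n\beta_n\big]U\nonumber\\
&+\frac{2}{n+1}\Big[(n+1)\Big(\beta_n^2+\frac\lambda4\Big)-W_n+W_{n+2}\Big]J .
\end{align}
Each bracket vanishes by \eqref{coef}, except at the bottom of the tower, where some terms are missing.

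For bosons the missing terms are those containing $\beta_0$. They leave $\cF=sm(\Pi X+X\Pi)$. We have $\Theta_a=-\Pi X_a$, so
\[
\Theta^\dagger\Theta^a-\Theta^{a\dagger}\Theta=-\nu_0^{-1}(\Pi X^a+X^a\Pi),\qquad
\Theta^a{}_a=\Pi\,X\cdot X=-12w_2\Theta .
\]
For fermions the missing term is $W_1$, because $L$ annihilates $\cP_1$. It leaves $\cF^a=W_1\gamma^a\Pi$, and we have $\gamma^a\Theta_a=-3\beta_1\Theta$. Thus \eqref{dress} holds with the values in Table 1. We call this dressing the {\it vacuum}.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}\hline
 & $1/\nu_{n_0}$ & $\mu$\\ \hline\hline
bosons & $sm$ & $-(s^2-1)(m^2+\lambda)$\\ \hline
fermions & $-(s^2-\frac14)(m^2+\frac\lambda4)$ & $-2sm$\\ \hline
\end{tabular}

\smallskip Table 1
\end{center}

Without an electromagnetic field, $X$, $\Theta$, $\Theta^\dagger$ and all the equations are real. The constructions below then restrict to real fields, which describe a neutral particle.

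\subsection{The reduced theory}\label{red}

We now identify the physical field on a general dressing. The symmetric traceless tensors of rank $k$ with values in $\cP_{n_0}$, taken $\gamma$-traceless for fermions, form the representation $\cP_{n_0+2k}$. The isomorphism is
\begin{equation}
(\iota_kf)_{a_1\dots a_k}=(-1)^kL_{a_1}\cdots L_{a_k}f .
\end{equation}
This representation occurs exactly once among all $\cP_{n_0}$-valued tensors of rank $k$. We call the corresponding component of a tensor its {\it top part}.

Consider linear relations $\sum_IC^I\chi_I=0$ that hold for all local solutions, with coefficients that depend only on the background and the dressing. Pure gauge fields are solutions, so such a relation implies $\sum_IC^I\Theta_I=0$. We may then differentiate it using \eqref{jets}. The term containing $h_a$ drops out, and we obtain
\[
\sum_I\big[C^I\chi_{aI}+(\nabla_aC^I)\chi_I\big]=0,
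\]
which is a relation of the same kind.

One such relation is $\cE=0$. Others follow from the identity
\begin{equation}
\varepsilon^{cab}\chi_{abI}=(\nabla\times\nabla)^c\chi_I-\Theta_I(D\times h)^c,
\end{equation}
once $\cE^c=0$ is used to express $D\times h$ through $\chi$ and $\chi_a$. These relations and their derivatives remove all antisymmetric parts and traces. We conclude:

\begin{quote}
$(*)$ On solutions, each $\chi_I$ equals its top part plus a linear combination of the $\chi_{I'}$ with $|I'|<|I|$. The $\Theta_I$ obey the same relations.
\end{quote}

The top parts of the $\Theta_I$ with $|I|=k<\ell$, composed with $\iota_k^{-1}$, define a map $\mathsf{j}:V\to V_0$. We call the dressing {\it regular} where $\mathsf j$ is invertible. This is an open condition. In the vacuum $\mathsf j$ is the identity, since by Schur's lemma only the product of $k$ operators $L$ contributes to the top part of $\Theta_I$.

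On a regular dressing we use $\mathsf j$ to identify $V$ with $V_0$. By $(*)$, for $|I|=k<\ell$ the map $\Theta_I$ equals $\iota_k$ on $\cP_{n_0+2k}$ and vanishes on higher degrees. If $\xi$ has degree $n_0+2k$ and $|I|<k$, then differentiating $\Theta_I\xi=0$ gives $\Theta_ID_a\xi=-\Theta_{aI}\xi$. This determines the components of $D_a\xi$ of degree lower than that of $\xi$, and shows that
\begin{equation}\label{triang}
\Theta=\Pi,\qquad D_a=\nabla_a+L_a+(\text{terms that do not lower the degree}).
\end{equation}
We write $Z_a$ for the block of $D_a-\nabla_a$ from $\cP_r$ to $\cP_r$.

Since $\delta\chi_I=\Theta_I\xi$, there is a unique gauge in which the top parts of all $\chi_I$ with $|I|<\ell$ vanish. On a solution, $(*)$ then makes all these $\chi_I$ vanish. It also makes the tensor $\chi_I$ with $|I|=\ell$ equal to $\iota_\ell\phi$ for some $\phi\in\cP_{2s}$. Definition \eqref{jets} becomes $\chi_{aI}=-\Theta_Ih_a$ for $|I|<\ell$, and therefore
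\begin{equation}\label{unitary}
\chi=0,\qquad h_a=L_a\phi .
\end{equation}
The field $\phi$ is a gauge invariant differential expression in $(h,\chi)$.

Conversely, take \eqref{unitary} with an arbitrary $\phi$. It satisfies the gauge conditions. Equation \eqref{triang} and $L\cdot L=J\cdot L=0$ give $\cE=0$ identically. Since $L\times L=0$, the remaining field equation is
\begin{equation}\label{reduced}
\cE^a=\varepsilon^{abc}(\nabla_b+Z_b)L_c\phi=0 .
\end{equation}
The Noether identity gives $D_a\cE^a=0$ for every $\phi$. Its components of degrees $r-2$ and $r$ are two identities that we shall need in Section 4:
\begin{equation}\label{Zeq}
L\cdot(Z\times L)=0,\qquad \big(\cR^c+\varepsilon^{abc}\nabla_aZ_b\big)L_c+Z\cdot(Z\times L)=0\quad\text{on }\cP_{2s}.
\end{equation}
Here $\cR=\nabla\times\nabla$ acts on $\cP_r$.

In the vacuum $Z=\frac mrJ$, and $J\times L=-rL$ on $\cP_{2s}$. Writing $\phi_{a_1\dots a_\ell}=(\iota_\ell\phi)_{a_1\dots a_\ell}$, equation \eqref{reduced} becomes
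\begin{equation}\label{selfdual}
\varepsilon_a{}^{bc}\nabla_b\phi_{c\,a_2\dots a_\ell}=m\,\phi_{a\,a_2\dots a_\ell}.
\end{equation}
We have proved the following.

\result{1}{On any regular dressing, the solutions of \eqref{SB} or \eqref{SF} modulo gauge transformations correspond one-to-one, by local formulas, to the spin $s$ fields satisfying \eqref{reduced}. In the vacuum this is the self-dual equation \eqref{selfdual}.}

In flat space \eqref{selfdual} implies transversality and $(\Box-m^2)\phi=0$. Its solutions at rest are $(y^Tv)^{2s}$ with $\gamma_0v=\pm iv$, multiplied by phases of opposite frequencies. They have spin $\pm s$.

The conserved charge density of the action is proportional to $i\varepsilon^{0bc}\langle h_b,h_c\rangle$. By \eqref{table} this is a nonzero real multiple of $i\langle\phi,J_0\phi\rangle$, whose sign on the two solutions is proportional to $(\pm1)^{2s+1}$. With a suitable overall sign of the action, the free bosons therefore have positive energy and the free fermions have positive norm.

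For $s=2$ the gauge conditions in the vacuum are $\chi=0$ and $\Theta h_a=0$. They reduce the Lagrangian to a multiple of
\[
\varepsilon^{abc}h_a{}^e\nabla_bh_{ce}-m\big(h_{ab}h^{ba}-(h^a{}_a)^2\big),
\]
which is the model of \cite{AK,G}. Condition \eqref{forb} becomes $m^2+\lambda\neq0$. This is the restriction $6M^4\neq Rm^2$ of \cite{G}, whose $M^2/m$ is our $m$ and whose $R$ is $-6\lambda$.

\section{Self-dual theory on an arbitrary background}

\subsection{Constraints, degrees of freedom and causality}

Let a dressing be given on a globally hyperbolic spacetime, with a smooth spacelike Cauchy surface $\Sigma$ of unit normal $u^a$. The Cauchy data are the tangential part of $h$, together with two {\it matter data}. These are $(\chi,u^a\chi_a)$ for bosons and the two components of $\chi$ for fermions. The equation
\begin{equation}\label{gauss}
u_a\cE^a=0\quad\text{on }\Sigma
\end{equation}
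involves only the data. It is the Gauss law. The gauge variation of the data involves only $\xi|_\Sigma$.

To see that there is no other constraint, introduce a section $B$ of $V$ and consider
\begin{equation}\label{fixed}
\cE^a+D^aB=0,\qquad D^ah_a=0,\qquad\cE=0 .
\end{equation}
In the bosonic $\cE$ we use the second equation to drop the term $\Theta D^ah_a$. Then \eqref{fixed} is a linear system of the type in Appendix B. It has a unique global solution for the given data, completed by $u^ah_a=0$ and $B=0$ on $\Sigma$.

By \eqref{noether}, this solution satisfies $D^aD_aB=0$. By \eqref{gauss}, $u^aD_aB=0$ on $\Sigma$. Thus $B=0$ everywhere, and we have solved the original equations.

Next suppose that a solution has vanishing data on an open set $O\subset\Sigma$. On the domain of dependence of $O$, solve
\[
D^aD_a\xi=-D^ah_a,\qquad \xi|_O=0,\qquad u^aD_a\xi|_O=-u^ah_a .
\]
The transformed fields solve \eqref{fixed} with $B=0$ and zero data. They vanish by uniqueness. The original solution is therefore pure gauge on that domain.

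There are $2d+2$ data, $d$ Gauss constraints and $d$ gauge parameters, which leaves two phase space functions. This count can be made exact when $\Sigma\cong\mathbb R^2$.

Choose the frame of $V$ that is parallel along the rays from the origin. The connection form on $\Sigma$ is then a multiple of $\alpha=x^1dx^2-x^2dx^1$. A gauge transformation with $\xi=-\int_0^1x^ih_i(\tau x)\,d\tau$ brings $h$ to the form $f\alpha$. Since $\alpha\wedge\alpha=0$, the Gauss law reads $d(f\alpha)=\mathsf q\,dx^1\wedge dx^2$, where $\mathsf q$ is determined by the matter data. Its unique smooth solution is
\begin{equation}\label{radial}
f(x)=\int_0^1\tau\,\mathsf q(\tau x)\,d\tau .
\end{equation}
The two matter data are thus arbitrary. The only remaining gauge parameters are the constant ones.

\result{2}{For any dressing of a globally hyperbolic background, all Cauchy data satisfying the Gauss law extend to a global solution, unique up to gauge. Data that are pure gauge on an open set give a solution that is pure gauge on its domain of dependence in the metric $g$. In particular $\phi$ vanishes there, wherever the dressing is regular. If $\Sigma\cong\mathbb R^2$, the solutions modulo gauge are parametrized by two arbitrary functions on $\Sigma$, modulo a subspace of dimension at most $d$.}

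For the neutral field these are two real functions, that is, one degree of freedom. For the charged field they are complex and include the antiparticle. No matrix built from the curvature was inverted in the argument, so the number of constraints cannot jump in strong fields.

\subsection{Existence of the dressing}

From now on $X$, $\mu$ and the Hermitian form on $V=V_0$ have their values for $\lambda=0$. Write $D=\nabla+\mathbb A$, with $\mathbb A$ anti-Hermitian. We introduce an anti-Hermitian endomorphism $\mathbb B$ and impose
\begin{equation}\label{fixedbg}
\cC^a+D^a\mathbb B=0,\qquad\nabla^a\mathbb A_a=0,\qquad\cC=0 .
\end{equation}
After dropping $\nabla^a\mathbb A_a$ from the bosonic $\cC$, this is a semilinear system of the type in Appendix B. Chern--Simons--matter systems in this gauge have been studied in flat space at much lower regularity \cite{HO,CH}.

Identity \eqref{bianchi} gives $D^aD_a\mathbb B=0$. Hence any solution whose data satisfy $\mathbb B=0$ and $u_a\cC^a=0$ has $\mathbb B=0$ throughout, and is a dressing. The flat vacuum is one such solution.

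{\it Weak backgrounds.} Let the background on $\mathbb R^3$ differ from Minkowski space only in a compact set $K\subset\{t>0\}$. We solve \eqref{fixedbg} with vacuum data at $t=0$. By finite propagation speed, the solution equals the vacuum outside the causal future of $K$. Fix $T>0$. If the perturbation is small enough, continuous dependence shows that the solution exists up to $t=T$ and stays close to the vacuum in $C^\ell$. It is therefore regular.

{\it Arbitrary backgrounds.} Take a point of any smooth background, and a small spacelike disc $\Sigma$ centred there with coordinates $x^1,x^2$. Choose an orthonormal frame with timelike vector $u$ on $\Sigma$, and trivialize $V_0$. On $\Sigma$ we prescribe the vacuum values
\[
\Theta=\Pi,\qquad u^a\mathbb A_a=X_0,\qquad\text{and, for bosons,}\quad u^a\Theta_a=-\Pi X_0 .
\]
Now rotate the frame of $V$ by the matrix $e^{-x^iX_i}$, which preserves the Hermitian form. In the new frame the matter data are
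\begin{equation}\label{data}
\Pi\, e^{-x^iX_i}\qquad\text{and, for bosons,}\qquad-\Pi X_0\,e^{-x^iX_i}.
\end{equation}
In this frame we take the full tangential connection form to be $f\alpha$. The constraint $u_a\cC^a=0$ is linear in $f$, because $\alpha\wedge\alpha=0$, and \eqref{radial} solves it. System \eqref{fixedbg} then gives a dressing near the point. For Minkowski space in inertial coordinates, this procedure returns the vacuum.

It remains to check regularity at the centre. Suppose that $\mathsf j\xi=0$ there. By $(*)$, $\Theta_I\xi=0$ for all $|I|<\ell$. Extend $\xi$ with constant components in the rotated frame, so that it is parallel along rays. Differentiating along the rays shows that the two functions \eqref{data}, applied to $\xi$, have no Taylor terms below orders $\ell$ and $\ell-1$ respectively.

If $\xi\neq0$, let $\xi'\in\cP_{n_0+2k}$ be its lowest nonzero component. The vanishing of the Taylor terms gives
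\[
(x^iL_i)^k\xi'=0,\qquad\text{and, for bosons with }k\geq1,\qquad L_0(x^iL_i)^{k-1}\xi'=0 .
\]
A symmetric traceless tensor is determined by its components with at most one time index. A symmetric $\gamma$-traceless one is determined by its purely spatial components. Hence $\iota_k\xi'=0$, which is a contradiction. Thus $\mathsf j$ is injective, and it is invertible because $V$ and $V_0$ have the same rank.

\result{3}{Every smooth metric and electromagnetic field admits a regular dressing in a neighbourhood of each point. Moreover, given $T$ and a compact $K\subset\{t>0\}$, every sufficiently small smooth perturbation of Minkowski space supported in $K$ admits a regular dressing for $t\leq T$ that equals the vacuum outside the causal future of $K$.}

In the second situation a free field of mass $|m|$ and spin $s$ enters the curved region and crosses it causally, with no additional mode.

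\section{Expansion of the dressing in the curvature}

The dressings of Result 3 solve differential equations. We now ask whether they can be replaced by local functions of the curvature, as in the usual nonminimal couplings.

\subsection{Linearization around the flat vacuum}

The arguments of Section \ref{red} involve only differentiation, substitution and the inversion of $\mathsf j$. They therefore also apply to first-order deformations of the flat vacuum. Put $Z=\frac mrJ+Z'$. The linearization of \eqref{Zeq} is
\begin{equation}\label{Zlin}
L\cdot(Z'\times L)=0,\qquad
\cR\cdot L+\partial\cdot(Z'\times L)-mZ'\cdot L+\frac mrJ\cdot(Z'\times L)=0,
\end{equation}
where $\partial_a$ is the spacetime derivative of $Z'$.

We apply these equations to $(y^Tz)^{2s}$, where $z$ is a complex spinor. Write $\tilde z=z^T\epsilon$. The vector $p_a=\tilde z\gamma_az$ is null, and $L_a(y^Tz)^n=n(n-1)p_a(y^Tz)^{n-2}$. Define
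\begin{equation}
\mathsf Z_a=Z'_a(y^Tz)^r,\qquad\sigma=\mathsf Z_a\gamma^az,\qquad\rho=(\tilde z\partial_y)\,\sigma .
\end{equation}
Since $\tilde zz=0$, we have $\mathsf Z\cdot p=\tilde z\sigma$ and $(\mathsf Z\times p)^a=-\tilde z\gamma^a\sigma$. The Fierz identity \eqref{fierz1} gives
\[
L_a\,\tilde z\gamma^a\sigma=2\,\partial_y^T\epsilon\rho,\qquad J_a\,\tilde z\gamma^a\sigma=2y^T\rho-r\,\tilde z\sigma .
\]
Thus \eqref{Zlin} becomes
\begin{equation}\label{rho}
\partial_y^T\epsilon\rho=0,\qquad \tilde z\gamma^a\partial_a\sigma+\frac{2m}{r}\,y^T\rho=p_a\cR^a(y^Tz)^r .
\end{equation}
The first equation says that $\rho=\partial_y\psi$, with $\psi$ homogeneous of degree $r$ in $y$. Consequently $y^T\rho=r\psi$.

\subsection{Rigidity of the vacuum}

Consider a constant first-order solution of \eqref{dress} in flat space, with $\mu$ fixed:
\[
X\to X+Y,\qquad\Theta\to\Theta+\theta,\qquad\Theta^\dagger\to\Theta^\dagger+\theta' .
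\]
We claim that it is a change of frame, that is,
\begin{equation}\label{trivial}
(Y_a,\theta,\theta')=\big([X_a,\zeta],\ \Theta\zeta,\ -\zeta\Theta^\dagger\big)
\end{equation}
for an anti-Hermitian $\zeta$. In the proof we may allow arbitrary $\zeta$, treating $\theta'$ as independent of $\theta$. Indeed, if $Y$ is anti-Hermitian and $\theta'=\theta^\dagger$, then $\zeta$ and $-\zeta^\dagger$ give the same deformation, and so does their average.

By \eqref{triang}, we may assume that $\theta=0$ and that $Y$ does not lower the degree. Its restriction to $\cP_r$ is then $Z'$. Equations \eqref{rho} give $\psi=0$, so $\rho=0$. A polynomial of degree $r$ in $y$ annihilated by $\tilde z\partial_y$ is a multiple of $(y^Tz)^r$. Since $\sigma$ has degree $r+1$ in $z$, it follows that
\[
\sigma=(y^Tz)^r(v_a\gamma^a+\kappa)z
\]
with constants $v_a$ and $\kappa$.

The same $\sigma$ is produced by $Z'_a=v_a+\frac\kappa rJ_a$. This is the restriction of $v_a+\kappa\dot X_a$ to $\cP_r$, where the dot means $\partial/\partial m$. We therefore write
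\begin{equation}
Y=v+\kappa\dot X+Y',\qquad\theta'=\kappa\dot\Theta^\dagger+\theta'' .
\end{equation}
Then $Y'$ does not lower the degree, and its restriction to $\cP_r$ satisfies $Y'|_r\times L=0$.

We remove $Y'$ by descending induction. Suppose that $n\geq1$, that $Y'$ vanishes on degrees above $n$, and that $Y'|_n\times L=0$. By the lemma in Appendix A, $Y'|_n=\zeta L$, where $\zeta$ is supported on $\cP_{n-2}$ and strictly raises the degree. For $n=1$ we have $\zeta=0$. Adding \eqref{trivial} makes $Y'$ vanish on $\cP_n$. It preserves $\theta=0$, the vanishing on higher degrees, and the property of not lowering the degree.

If $n\geq3$, the variation of the matter terms in $\cC^a$ vanishes on $\cP_n$. The vector $v$ drops out of the variation of $X\times X$, and $\dot X$ solves the linearized equation $\cC^a=0$. On $\cP_n$ that equation therefore reads
\[
0=X\times Y'+Y'\times X=Y'|_{n-2}\times L ,
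\]
and the induction continues.

For fermions we end with $Y'=0$. The linearized equation $\cC=0$ is $v_a\gamma^a+2s\kappa=0$, so $v=0$ and $\kappa=0$. The equation $\cC^a=0$ then gives $\theta'=0$.

For bosons we end with $Y'_a=e_a\Pi$ for three vectors $e_a\in V_0$. On $\cP_2$ the linearized equation $\cC^a=0$ is $\varepsilon^{abc}e_bL_c=\theta''L^a$. The three functionals $L_c$ on $\cP_2$ are independent, so $\varepsilon^{abc}e_b=\eta^{ac}\theta''$. One side is antisymmetric in $a,c$ and the other is symmetric, so both vanish. The linearized equation $\cC=0$ is now
\[
2v^a\Pi X_a-2m(s^2-1)\kappa\,\Pi=0 .
\]
Its restrictions to $\cP_2$ and $\cP_0$ give $v=0$ and $\kappa=0$. This proves the claim.

\subsection{The local series}

Assign weight 1 to $\nabla$, and weight 2 to the Riemann tensor and the electromagnetic field strength. We look for
\begin{equation}\label{series}
D=\nabla+X+\sum_{k\geq2}Y^{(k)},\qquad\Theta=\Pi+\sum_{k\geq2}\theta^{(k)},
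\end{equation}
where each term is a covariant polynomial of weight $k$.

Let $\mathcal W$ be the finite-dimensional real space of pairs $(Y_a,\theta)$ with $Y_a$ anti-Hermitian. The pair $(\cC^a,\cC)$ takes values in the same space. Let $H:\mathcal W\to\mathcal W$ be the linearization of $(\cC^a,\cC)$ on constant deformations of the flat vacuum. We have just shown that its kernel is the space $\mathcal G$ of changes of frame.

The space $\mathcal W$ has the nondegenerate pairing $-\tr(Y_a\mathsf c^a)+2\operatorname{Re}\tr(\mathsf c^\dagger\theta)$. Substituting \eqref{trivial}, we see that $(\mathsf c^a,\mathsf c)$ is orthogonal to $\mathcal G$ exactly when
\begin{equation}\label{perp}
[X_a,\mathsf c^a]=\Theta^\dagger\mathsf c-\mathsf c^\dagger\Theta ,
\end{equation}
with $\Theta$ at its vacuum value. By \eqref{bianchi}, the image of $H$ satisfies \eqref{perp}. Counting dimensions gives $\operatorname{im}H=\mathcal G^\perp$. Finite-dimensional Lorentz representations are completely reducible, so $H$ has a Lorentz covariant right inverse on $\mathcal G^\perp$.

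Suppose that \eqref{dress} holds below weight $k$, as it does for $k=2$. Let $(\mathsf c^a,\mathsf c)$ be the error at weight $k$. The part of weight $k$ of \eqref{bianchi} is exactly \eqref{perp}. Adding $(Y^{(k)},\theta^{(k)})$ changes the error at this weight by $H(Y^{(k)},\theta^{(k)})$, so the right inverse cancels it. Two choices differ by an element of $\mathcal G$, which a change of frame of weight $k$ removes.

\result{4}{For every $s\geq3/2$ there is a formal local covariant series \eqref{series} that solves \eqref{dress} on all gravitational and electromagnetic backgrounds. It is unique up to changes of frame of $V$. With this series, the actions \eqref{SB} and \eqref{SF} are gauge invariant to all orders in the curvatures and their derivatives.}

This gives, in dimension $2+1$ and for all spins, a counterpart of the spin 2 series of \cite{BGKP}.

\subsection{Absence of a local dressing of finite order}

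Set the electromagnetic field to zero. Then $\cR^a=-\frac12G^{ab}J_b$, where $G^{ab}$ is the Einstein tensor. Apply $\tilde z\partial_y$ to the second equation in \eqref{rho}. This derivative annihilates $y^Tz$, sends $y^T\gamma_bz$ to $p_b$, and sends $y^T\rho=r\psi$ to $r\tilde z\rho$. We obtain
\begin{equation}\label{res}
\tilde z\,(\gamma^a\partial_a+2m)\,\rho=-\frac r2\,G^{ab}p_ap_b\,(y^Tz)^{r-1}.
\end{equation}

Suppose that every metric near the Minkowski metric had a dressing given by smooth functions of the dreibein and finitely many of its derivatives at the same point, reducing to the vacuum in flat space. Then $Z$ would be such a function too. Take
\begin{equation}\label{shear}
g=-dt^2+(1+\tau\cos2mt)\,(dx^1)^2+(1-\tau\cos2mt)\,(dx^2)^2 .
\end{equation}
At first order in $\tau$, the tensor $Z'$ is a differential operator with constant coefficients applied to $\cos2mt$. Thus $\rho$ is a combination of $e^{\pm2imt}$.

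On the part proportional to $e^{2imt}$, the left side of \eqref{res} is $2m\,\tilde z(1+i\gamma^0)\rho$. The matrix $1+i\gamma^0$ has rank one, so we can choose $z\neq0$ with $\tilde z(1+i\gamma^0)=0$. For this $z$ we have $p\propto(0,1,\pm i)$, and
\[
G^{ab}p_ap_b=p_1^2\,(R_{11}-R_{22})=-4m^2p_1^2\,\tau\cos2mt .
\]
The right side of \eqref{res} is nonzero and the left side vanishes. This is a contradiction.

One might instead dress a second metric $\tilde g$, itself a local function of $g$ of finite order with $\tilde g=g$ in flat space. Causality would require the cone of $\tilde g$ to lie within that of $g$. Since this must hold for both signs of $\tau$, the first-order difference $\tilde g-g$ vanishes on all null vectors, and so equals $\omega(t)\eta$. This changes the Ricci tensor by multiples of $\partial_a\partial_b\omega$ and $\eta_{ab}\Box\omega$. Both vanish when contracted with $p^ap^b$, so the contradiction persists.

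\result{5}{For no $s\geq3/2$ is there a local dressing of finite order that is defined on all metrics near the Minkowski metric and reduces to the vacuum. The same holds if $g$ is replaced by a local effective metric whose cone lies within that of $g$. In particular, the series \eqref{series} does not terminate.}

On the metric \eqref{shear}, equation \eqref{res} is solved by a term growing like $t\,e^{2imt}$. The Cauchy problem \eqref{fixedbg} can produce such a term, whereas a local function of the curvature cannot.

\section{Conclusions}

The restriction to constant curvature in \cite{G} can be removed, for spin 2 and for every other spin $s\geq3/2$, by allowing the couplings to obey their own causal evolution equations. The resulting actions admit general metrics and electromagnetic fields. They have one degree of freedom and propagate within the light cone of the metric, exactly in the external fields. The couplings reduce formally to a local series in the curvature, and the resonance at frequency $2|m|$ explains why that series cannot be cut off.

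The scope of these results has three limits.

First, Result 2 applies wherever a dressing exists. We have proved existence locally for arbitrary backgrounds, and on finite time intervals for weak ones. The equations \eqref{dress} are nonlinear, and we make no claim of global existence or regularity in strong fields. A dressing also depends on initial data. It is the choice of vacuum data that gives $m$ and $s$ their meaning as mass and spin.

Second, the dressing is an external field here. The form on $V_0$ is indefinite, so we do not claim that the full Chern--Simons--matter theory is unitary. Positivity has been shown only for the free spin $s$ field in flat space.

Third, Result 4 concerns a formal series, and Result 5 concerns the actions \eqref{SB} and \eqref{SF}. Whether the obstruction extends to every local formulation of a single helicity remains open.

\section{Appendices}

\subsection*{Appendix A: Spinor identities}
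\addcontentsline{toc}{subsection}{Appendix A: Spinor identities}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We have $\gamma\times\gamma=2\gamma$ and $\epsilon\gamma_a\epsilon=\gamma_a^T$. If $P$ exchanges the two factors of $\mathbb C^2\otimes\mathbb C^2$, then $\gamma^a\otimes\gamma_a=2P-1$. Commuting this with $\gamma^a\otimes1$ gives $\varepsilon^{abc}\gamma_b\otimes\gamma_c=[\gamma^a\otimes1,P]$. For rows $\alpha,\alpha'$ and columns $\beta,\beta'$ these two identities read
\begin{align}
(\alpha\gamma^a\beta)(\alpha'\gamma_a\beta')&=2(\alpha\beta')(\alpha'\beta)-(\alpha\beta)(\alpha'\beta'),\label{fierz1}\\
\varepsilon^{abc}(\alpha\gamma_b\beta)(\alpha'\gamma_c\beta')&=(\alpha\gamma^a\beta')(\alpha'\beta)-(\alpha\beta')(\alpha'\gamma^a\beta).\label{fierz2}
\end{align}
In the products $U\times J$, $J\times L$ and $U\times L$, all derivatives already stand to the right, so \eqref{fierz2} applies directly. The reversed products follow from
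\[
[J_b,O_c]=-2\varepsilon_{bcd}O^d\quad(O=L,J,U),\qquad[L_b,U_c]=-4y^T\gamma_c\gamma_b\partial_y-4\eta_{bc}.
\]
On $\cP_n$ the result is
\begin{equation}\label{table}
\begin{aligned}
L\times L&=U\times U=0,&J\times J&=2J,\\
U\times J&=-nU,&J\times U&=(n+4)U,\\
J\times L&=-(n-2)L,&L\times J&=(n+2)L,\\
U\times L&=-2(n-1)J,&L\times U&=2(n+3)J .
\end{aligned}
\end{equation}
Scalar products that change the degree, such as $L\cdot L$ and $J\cdot L$, vanish by Schur's lemma. On $\cP_0$ we have $L\cdot U=-12$, and on $\cP_1$ we have $J\cdot J=3$.

The invariant Hermitian form is $\langle f,f'\rangle=\bar f(i\epsilon\partial_y)f'|_{y=0}$, where the bar conjugates the coefficients. The adjoint of multiplication by $y$ is $i\epsilon\partial_y$. This gives $U^\dagger=-L$ and $J^\dagger=-J$.

\medskip\noindent{\bf Lemma.} {\it Let $Z_a$ be three linear maps from $\cP_n$ to a vector space, with $Z\times L=0$ on $\cP_{n+2}$. Then $Z_a=\zeta L_a$ for a linear map $\zeta$ on $\cP_{n-2}$. For $n\leq1$ this means $Z=0$.}

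\medskip
Indeed, $Z_a(y^Tz)^n$ is a polynomial of degree $n$ in $z$, and by hypothesis it is parallel to $p_a(z)$. The components of $p$ span the quadratic forms in $z$, so they have no common factor. Hence $Z_a(y^Tz)^n=p_af(z)$, with $f$ a polynomial of degree $n-2$. The powers $(y^Tz)^n$ span $\cP_n$, and the map defined by $n(n-1)\,\zeta(y^Tz)^{n-2}=f(z)$ has the required property.

\subsection*{Appendix B: Hyperbolic systems}
\addcontentsline{toc}{subsection}{Appendix B: Hyperbolic systems}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

The operator $(h,B)\mapsto(\nabla\times h+\nabla B,\ \nabla\cdot h)$ has symbol
\[
\mathcal K(q)(h,B)=(q\times h+qB,\ q\cdot h).
\]
Since $q\times(q\times h)=q^2h-q\,(q\cdot h)$, we have $\mathcal K(q)^2=q^2$, as for the Dirac operator. The coefficient matrices $\mathcal K^a$ therefore generate a finite group. In a positive scalar product invariant under this group, the matrices $\mathcal K^0\mathcal K^i$ are symmetric. Thus the operator is symmetric hyperbolic, and its characteristic cone is the light cone. Twisting by a bundle with connection adds only lower-order terms, whatever the signature of its Hermitian form.

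Systems \eqref{fixed} and \eqref{fixedbg} have the form
\begin{equation}
\mathcal K^a\nabla_av=f(x,v,w,\nabla w),\qquad\Box w=f'(x,v,w,\nabla w),
\end{equation}
with $f$ and $f'$ polynomial in the unknowns. Here $\mathcal K$ is a direct sum of the operators just described, and $w$ is absent for fermions. In the variables $(v,w,\nabla w)$ this is a semilinear symmetric hyperbolic system. We use the following standard facts \cite{Ta,Ba}.

\begin{enumerate}
\item Smooth data on a spacelike surface have a unique smooth solution in a neighbourhood of that surface.
\item The solution on a domain of dependence is determined by the data and the coefficients on that domain.
\item For a linear system on a globally hyperbolic spacetime, smooth data on a smooth spacelike Cauchy surface give a global smooth solution.
\item Suppose that a smooth solution exists on $[0,T]\times\mathbb R^2$, and that the coefficients are changed in a fixed compact set. If the change is small enough in $C^k$, with $k$ large, then the solution with the same data exists up to time $T$. It is as close as desired to the original one in any prescribed finite number of derivatives.
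\end{enumerate}

\end{document}
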